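\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hopf algebras of dimension $2p$ and $3p$]{Hopf algebras of dimension $2p$ and $3p$ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

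\begin{abstract}
We prove that, over a field of characteristic $p$, every Hopf algebra of dimension $2p$ with $p\geq 3$, or of dimension $3p$ with $p\geq 5$, is commutative or cocommutative. Over an algebraically closed field this gives a complete list. The proof uses a local corner of the Grothendieck ring and crossed products by powers of the antipode.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be distinct primes. In characteristic zero, every Hopf algebra of dimension $pq$ is commutative or cocommutative. The semisimple case is due to Etingof and Gelaki \cite{EG1}. Ng removed the semisimplicity assumption in dimension $2p$ \cite{Ng1}, and for odd primes $q<p\leq 4q+11$ \cite{Ng2}. The general case was proved recently by Zhen, Liu and Yu \cite{ZLY}, and Etingof and Nikshych \cite{EN} extended their semisimplicity theorem to finite tensor categories.
\smallbreak

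Does the same conclusion hold in characteristic $p$? Here there are nonsemisimple examples, such as the group algebra of the group scheme $\alpha_p\rtimes \Z/q$. So one cannot proceed by proving semisimplicity. Moreover, the normalized regular character, an idempotent used in \cite{ZLY} and in the work of Guo, Li and Lu on prime dimension \cite{GLL}, does not exist when the characteristic divides the dimension.
\smallbreak

The closest earlier results in this modular situation are the classification in dimension $p$ by Ng and Wang \cite{NW}, and the classification of \emph{pointed} Hopf algebras of square-free dimension by Xiong \cite{X}; see also \cite{Sc}. We answer the question for $q=2$ and $q=3$, with no hypothesis on the coradical.

\begin{theorem}\label{main}
Let $q\in\{2,3\}$ and let $p>q$ be a prime. Every Hopf algebra of dimension $pq$ over a field of characteristic $p$ is commutative or cocommutative.
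\end{theorem}

The resulting list has nine members if $q$ divides $p-1$, and five otherwise (Corollary \ref{list}). We do not settle the question for $q\geq 5$. Two of the intermediate results, Propositions \ref{commutative} and \ref{odd}, do hold for those primes.
\smallbreak

The main step is to show that the antipode is an involution. When $q=3$ the difficulty is to exclude a factor $2$ in the order of its square. We do this by proving that a certain corner of the Grothendieck ring is local and commutative, and comparing it with the corresponding corner for a crossed product. The model for this argument is the work of Hanaki \cite{Ha} and Hanaki and Uno \cite{HU} on association schemes of prime order. Adjoining the square of the antipode as a group-like element goes back to Sommerh\"auser \cite{So}. Our treatment of $q=2$ adapts the parity arguments of \cite{Ng1}, and the counting of projective modules follows \cite{EG2}.
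\smallbreak

Section \ref{prelim} collects the results that we quote, and treats crossed products and the pointed case. Section \ref{characters} studies the corner of the Grothendieck ring. In Section \ref{antipode} we determine the square of the antipode, and in Section \ref{classification} we prove Theorem \ref{main} and give the list.

\section{Preliminaries}\label{prelim}

\subsection{General conventions}

Commutativity and cocommutativity can be checked after extending scalars. So from now on $k$ is an algebraically closed field of odd characteristic $p$, and $q$ is a prime different from $p$. Hopf algebras and modules are finite-dimensional over $k$.
\smallbreak

For a Hopf algebra $H$ we write $S$ for the antipode, $\varepsilon$ for the counit, $G(H)$ for the group of group-like elements, and $\Gr(H)$ for the Grothendieck ring of left $H$-modules. The one-dimensional $H$-modules are the elements of $G(H^*)$. Thus $H^*$ is pointed if and only if all simple $H$-modules are one-dimensional. If $P(V)$ denotes the projective cover of a simple module $V$, then
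\begin{equation}\label{dim}
\dim H=\sum_V \dim V\,\dim P(V).
\end{equation}

For all modules $V,X,Y$ we have $H\otimes V\cong H^{\dim V}\cong V\otimes H$, and
\begin{equation}\label{adj}
\begin{aligned}
\Hom_H(X\otimes V,Y)&\cong\Hom_H(X,Y\otimes V^*),\\
\Hom_H(V^*\otimes X,Y)&\cong\Hom_H(X,V\otimes Y).
\end{aligned}
\end{equation}
The module $V^{**}$ is the twist of $V$ by $S^2$. If $V$ is simple, \eqref{adj} shows that $P(k)$ occurs exactly once as a direct summand of the projective module $V^*\otimes P(V)$. In particular,
\begin{equation}\label{lower}
\dim V\,\dim P(V)\geq \dim P(k).
\end{equation}

\subsection{Integrals and the antipode}

Let $\lambda\in H^*$ be a right integral and $\Lambda\in H$ a left integral, with $\lambda(\Lambda)=1$. We use the following known results.

\begin{theorem}\label{known}
Let $H$ be a Hopf algebra.
\begin{enumerate}
\item \textup{(\cite{NZ})} Let $L\subseteq H$ be a Hopf subalgebra. Then $H$ is free as a left and as a right $L$-module. Every subcoalgebra $C$ with $LC=C$ is free over $L$.
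\item \textup{(\cite{R1})} The order of $S^4$ divides the least common multiple of $|G(H)|$ and $|G(H^*)|$.
\item \textup{(\cite{R2})} The form $(x,y)\mapsto\lambda(xy)$ is nondegenerate. For $h\in H$, the map $x\mapsto S^2(x)h$ has trace $\varepsilon(\Lambda)\lambda(h)$. If $G(H^*)$ is trivial, then $\lambda(xy)=\lambda(S^2(y)x)$.
\item \textup{(\cite{LR})} If $p$ divides $\dim H$, then $H$ and $H^*$ are not both semisimple. Equivalently, $\varepsilon(\Lambda)\lambda(1)=0$.
\item \textup{(see \cite{Ma})} If the coradical of $H$ is $k$, then $\dim H$ is a power of $p$.
\end{enumerate}
\end{theorem}

For a group-like element $g$ we have $\lambda(g)g=\lambda(g)1$, so $\lambda(g)=0$ unless $g=1$. Hence, when $p$ divides $\dim H$, parts (3) and (4) give
\begin{equation}\label{tracezero}
\Tr\bigl(x\mapsto S^2(x)g\bigr)=0\qquad\text{for all } g\in G(H).
\end{equation}

\subsection{Brauer traces}

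Let $r$ be prime to $p$ and let $\zeta_r$ be a primitive complex $r$-th root of unity. Fix a ring homomorphism $\Z[\zeta_r]\to k$, with kernel $\mathfrak p$. It identifies the $r$-th roots of unity in $\mathbb C$ with those in $k$.
\smallbreak

If $T$ is a linear operator over $k$ with $T^r=\id$, its Brauer trace $\Br(T)\in\Z[\zeta_r]$ is the sum of the complex lifts of its eigenvalues. It reduces to $\Tr(T)$ modulo $\mathfrak p$. If $g\in G(H)$ and $g^r=1$, then $X\mapsto\Br(g|_X)$ defines a ring homomorphism $\Gr(H)\to\Z[\zeta_r]$.

\subsection{Crossed products by an involution}

Let $\tau$ be a Hopf automorphism of $H$ with $\tau^2=\id$. The crossed product $H_\tau=H\oplus Ht$ is the Hopf algebra in which $t$ is group-like, $t^2=1$, and $tht=\tau(h)$ for $h\in H$.
\smallbreak

Let $s$ be the one-dimensional $H_\tau$-module on which $H$ acts by $\varepsilon$ and $t$ acts by $-1$. Then $s\otimes X\cong X\otimes s$ for every $H_\tau$-module $X$. If $X_\pm$ are the eigenspaces of $t$ on $X$, we put
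$$\beta(X)=\dim X_+-\dim X_-.$$
This defines a ring homomorphism $\Gr(H_\tau)\to\Z$, and $\beta(X)\equiv\dim X \pmod 2$.
\smallbreak

Finally, let $M$ be the $H_\tau$-module induced from the trivial module of $k\langle t\rangle$. It is the regular module $H$, with $t$ acting as $\tau$. So $\beta(M)=\Br(\tau)$.

\begin{lemma}\label{crossed}
With this notation the following statements hold.
\begin{enumerate}
\item Let $V$ be a simple $H$-module isomorphic to its twist by $\tau$. Then $V$ extends to an $H_\tau$-module $\widetilde V$, we have $s\otimes\widetilde V\not\cong\widetilde V$, and $P(\widetilde V)$ restricts to $P(V)$.
\item The element $z=[M]-[s\otimes M]$ of $\Gr(H_\tau)$ satisfies $[X]z=z[X]=\beta(X)z$ for all $X$.
\item Suppose that $\tau=S^2$ and that $H$ is not semisimple. If an $H_\tau$-module $X$ is projective over $H$, then $p$ divides $\beta(X)$.
\end{enumerate}
\end{lemma}

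\begin{proof}
(1) An isomorphism between $V$ and its twist has scalar square, so after rescaling it defines the action of $t$. An isomorphism $s\otimes\widetilde V\to\widetilde V$ would be a nonzero scalar anticommuting with $t$, which is impossible.

The module induced from $V$ is $\widetilde V\oplus(s\otimes\widetilde V)$. So the module induced from $P(V)$ has $P(\widetilde V)\oplus (s\otimes P(\widetilde V))$ as a direct summand, and $\dim P(\widetilde V)\leq\dim P(V)$. On the other hand, the restriction of $P(\widetilde V)$ is projective and maps onto $V$. Hence it is $P(V)$.

(2) By the tensor identity, both $X\otimes M$ and $M\otimes X$ are induced from the restriction of $X$ to $k\langle t\rangle$. Their class is $(\dim X_+)[M]+(\dim X_-)[s\otimes M]$. Now multiply by $1-[s]$.

(3) This is the usual vanishing of pivotal dimensions, see \cite{Lo} and \cite{EO}. The map $X\otimes X^*\to k$, $x\otimes\xi\mapsto\xi(tx)$, is $H$-linear. Its composition with the coevaluation $k\to X\otimes X^*$ is the scalar $\beta(X)$. If this scalar were nonzero in $k$, the trivial module would be a direct summand of a projective $H$-module, and $H$ would be semisimple.
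\end{proof}

\subsection{The pointed case}

The next proposition is contained in the classifications of \cite{Sc} and \cite{X}. We include the short argument.

\begin{proposition}\label{pointed}
A pointed Hopf algebra $H$ of dimension $pq$ is commutative or cocommutative.
\end{proposition}

\begin{proof}
Put $G=G(H)$ and suppose that $H\neq kG$. By Theorem \ref{known}(1) and (5), $G$ has order $p$ or $q$. By the Taft--Wilson theorem \cite[Theorem 5.4.1]{Mo} there are $h\in G$ and $x\notin kG$ with
$$\Delta(x)=x\otimes 1+h\otimes x.$$
Let $\operatorname{gr}H$ be the graded Hopf algebra associated to the coradical filtration. It has no nonzero skew-primitive elements of degree greater than one.

Suppose that $|G|=p$. The elements of degree one in $\operatorname{gr}H$ that satisfy the displayed equation form a nonzero $G$-module under conjugation. So one of them, $y\neq 0$, commutes with $G$. By the binomial formula $y^{p-1}\neq0$ and $y^p=0$. Then $G$ and $y$ generate a Hopf subalgebra of dimension $p^2$, contrary to Theorem \ref{known}(1).

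Thus $|G|=q$, and we can choose $x$ with $gxg^{-1}=\chi(g)x$ for a character $\chi$ of $G$. By Theorem \ref{known}(1), $G$ and $x$ generate $H$. If $h=1$, then $H$ is cocommutative. If $\chi=1$, then $H$ is commutative. Otherwise $\chi(h)$ is a primitive $q$-th root of unity. In that case $G$ and the image of $x$ generate a Taft algebra of dimension $q^2$ in $\operatorname{gr}H$, which is again impossible.
\end{proof}

\begin{lemma}\label{orderp}
Let $q\in\{2,3\}$, $p>q$, and $\dim H=pq$. If $H$ is not pointed, then $|G(H)|$ is $1$ or $q$.
\end{lemma}

\begin{proof}
Otherwise there is $g\in G(H)$ of order $p$. Let $C$ be a simple subcoalgebra of dimension $d^2>1$. If $gC\neq C$, the $p$ translates of $C$ span a space of dimension at least $4p>pq$. If $gC=C$, then $p$ divides $d^2$ by Theorem \ref{known}(1), so $d^2\geq p^2>pq$. Both cases are impossible.
\end{proof}

\section{A corner of the Grothendieck ring}\label{characters}

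\subsection{Locality}

For a Hopf algebra $K$, let $\Ch(K)\subseteq K^*$ be the subalgebra spanned by the characters $\chi_X$ of $K$-modules. The characters of the simple modules are linearly independent, so $\Ch(K)\cong\Gr(K)\otimes_\Z k$.

\begin{lemma}\label{local}
Let $\dim K=pm$ with $m$ prime to $p$, and let $\Gamma\subseteq G(K^*)$ be an abelian subgroup of order $m$. For every primitive idempotent $e$ of $k\Gamma$, the algebra $e\Ch(K)e$ is local.
\end{lemma}

\begin{proof}
Let $\rho\in K^{**}=K$ be the character of the regular $K^*$-module. Since $K^*\otimes K^*$ is free of rank $\dim K$, we have $\rho^2=(\dim K)\rho=0$. Hence $\chi_X(\rho)=0$ for every $K$-module $X$.

It follows that, for $x\in\Ch(K)$, left multiplication by $x$ on $K^*$ has trace $x(\rho)=0$. If $x$ is an idempotent, this says that $p$ divides $\dim xK^*$.

By Theorem \ref{known}(1), $\dim eK^*=p$. So the only idempotents of $e\Ch(K)e$ are $0$ and $e$, and this finite-dimensional algebra is local.
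\end{proof}

\subsection{Commutativity}

For $\Gamma=G(K^*)$, we call the set of modules $\gamma\otimes V\otimes\gamma'$ with $\gamma,\gamma'\in\Gamma$, taken up to isomorphism, the \emph{double coset} of the simple $K$-module $V$.

\begin{proposition}\label{commutative}
Let $\dim K=pq$. Suppose that $\Gamma=G(K^*)$ has order $q$ and that $K^*$ is not pointed. Put
$$A=\Gr(K)\otimes_\Z\Z_p,\qquad e=\frac1q\sum_{\gamma\in\Gamma}[\gamma],\qquad B=eAe,$$
where $\Z_p$ is the ring of $p$-adic integers. Then $B$ is commutative, and $V^{**}$ lies in the double coset of $V$ for every simple $K$-module $V$.
\end{proposition}

\begin{proof}
The size of a double coset is a power of $q$. So the elements $e[V]e$, one for each double coset, form a $\Z_p$-basis of $B$. There are at least two double cosets.

Let $d:B\to\Z_p$ be the dimension homomorphism. By Lemma \ref{local}, the ring $B/pB$ has no nontrivial idempotents. Therefore $B$ is local, with maximal ideal $d^{-1}(p\Z_p)$.

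\smallbreak
\emph{Step 1: a perfect form on $B$.}
Let $\Pi$ be the free $\Z_p$-module on the indecomposable projective $K$-modules. It is an $A$-bimodule, and the Cartan map $c:\Pi\to A$ is a map of bimodules. The $q$ one-dimensional modules contribute $q\dim P(k)$ to \eqref{dim}, and there are other simple modules. Hence $\dim P(k)<p$.

It follows that the ideal $c(e\Pi e)$ of $B$ contains the unit $e[P(k)]e$. Since $e\Pi e$ and $B$ are free of the same rank, $c:e\Pi e\to B$ is an isomorphism.

Define $\omega:\Pi\to\Z_p$ by $\omega([P])=\dim\Hom_K(P,k)$. By \eqref{adj},
$$\omega([P][V])=\dim\Hom_K(P,V^*)=\omega([V^{**}][P]).$$
So the pairing $\Pi\times A\to\Z_p$, $(y,x)\mapsto\omega(yx)$, is perfect, and $\omega(yx)=\omega(x^{**}y)$. As $e^{**}=e$, we have $\omega(eye\cdot x)=\omega(y\cdot exe)$. Therefore the pairing remains perfect on $e\Pi e\times B$.

Transporting $\omega$ along $c$, we obtain a linear form $\omega:B\to\Z_p$ such that $(y,x)\mapsto\omega(yx)$ is perfect and
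\begin{equation}\label{nakayama}
\omega(yx)=\omega(x^{**}y)\qquad(x,y\in B).
\end{equation}

\smallbreak
\emph{Step 2: removing the regular element.}
The class $R$ of the regular module lies in $B$ and satisfies
$$xR=Rx=d(x)R,\qquad d(R)=pq,\qquad\omega(R)=1.$$
Put $I=\ker d$ and $D=I\otimes_{\Z_p}\Q_p$. Then $B\otimes\Q_p=D\times\Q_pR$ as algebras, and $D\neq 0$.

Let $\OO$ be the image of $B$ in $D$. Since $\omega(R)=1$, we have $\OO\cong B/\Z_pR$. The ring $\OO$ is local and contains $I$ as an ideal, with
$$\OO/I\cong\Z_p/d(R)\Z_p=\F_p.$$
So $I$ is the maximal ideal of $\OO$.

For a full lattice $L\subseteq D$ put $L^\vee=\{x\in D:\omega(Lx)\subseteq\Z_p\}$. If $x\in D$, then $Bx=\OO x$. As the form on $B$ is perfect, we get $\OO^\vee=B\cap D=I$. Consequently
$$\{x\in D: Ix\subseteq I\}=\{x\in D:\omega(\OO Ix)\subseteq\Z_p\}=I^\vee.$$
This lattice contains $\OO$, and $[I^\vee:I]=[I^\vee:\OO^\vee]=[\OO:I]$. Hence
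\begin{equation}\label{idealizer}
\{x\in D: Ix\subseteq I\}=\OO.
\end{equation}

\smallbreak
\emph{Step 3: the ideal $I$ is principal.}
We use a standard argument from the theory of orders. The left $\OO$-module $p^{-1}\OO/\OO$ has nonzero socle, so there is $x\in D\setminus\OO$ with $Ix\subseteq\OO$. By \eqref{idealizer}, the left ideal $Ix$ is not contained in $I$. Therefore $Ix=\OO$.

Choose $\pi\in I$ with $\pi x=1$. Since $D$ is finite-dimensional, $x=\pi^{-1}$, and so $I=\OO\pi$. From $\OO=\Z_p+\OO\pi$ we obtain $\OO=\Z_p[\pi]+\OO\pi^n$ for all $n$. For large $n$ we have $\pi^n\in p\OO$, and Nakayama's lemma gives $\OO=\Z_p[\pi]$.

Thus $D$ is commutative, and so is $B$. Now \eqref{nakayama} shows that $x^{**}=x$ for all $x\in B$. Taking $x=e[V]e$ proves the last assertion.
\end{proof}

\section{The square of the antipode}\label{antipode}

\subsection{Hopf algebras with a group-like element of order $q$}

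\begin{proposition}\label{odd}
Let $q$ be odd and $\dim H=pq$. If $|G(H)|=q$ and $H$ is not pointed, then $S^2$ has odd order.
\end{proposition}

\begin{proof}
Suppose that the order is even, and let $\tau$ be the power of $S^2$ that has order two. We also write $\tau$ for its transpose on $K=H^*$. Put $\Gamma=G(H)$ and $f=\Br(\tau)$. The integer $f$ is the same for $H$ and $K$. It is odd, and $|f|<pq$ because $\tau$ is not a scalar. We obtain a contradiction by showing that both $p$ and $q$ divide $f$.

\smallbreak
\emph{The prime $p$.}
By Proposition \ref{commutative}, twisting by $\tau$ preserves each double coset of simple $K$-modules. Double cosets have odd size, so each contains a module fixed by $\tau$. Choose such a module $U$ with $\dim U>1$, and an extension $\widetilde U$ of it to $K_\tau$.

The elements of $\Gamma$ extend to characters of $K_\tau$ with value $1$ at $t$. In this way $\Gamma\times\langle s\rangle$ is a subgroup of order $2q$ of $G((K_\tau)^*)$. Put
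$$e_-=\frac{1-s}{2q}\sum_{\gamma\in\Gamma}\gamma,\qquad B_-=e_-\Ch(K_\tau)e_-.$$
The algebra $B_-$ is local by Lemma \ref{local}.

There is no isomorphism $\gamma\otimes\widetilde U\otimes\gamma'\cong s\otimes\widetilde U$ with $\gamma,\gamma'\in\Gamma$. Indeed, applying it $q$ times would give $\widetilde U\cong s\otimes\widetilde U$. Hence the coefficient of $\chi_{\widetilde U}$ in $e_-\chi_{\widetilde U}e_-$ is $m/(2q^2)$, where $m$ is the order of the stabilizer of $\widetilde U$ in $\Gamma\times\Gamma$. This coefficient is nonzero in $k$. Since $e_-$ involves only one-dimensional characters, we conclude that $\dim B_-\geq 2$.

Let $\bar z\in\Ch(K_\tau)$ be the image of the element $z$ of Lemma \ref{crossed}(2). Then
$$x\bar z=\bar zx=x(t)\bar z\quad\text{for all }x\in\Ch(K_\tau),\qquad\bar z(t)=2f.$$
As $e_-(t)=1$, we have $\bar z\in B_-$. If $p$ did not divide $f$, then $\bar z/(2f)$ would be a nonzero idempotent of $B_-$, hence equal to $e_-$. This would give $B_-=B_-\bar z=k\bar z$, a contradiction. So $p$ divides $f$.

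\smallbreak
\emph{The prime $q$.}
We now use the crossed product $H_\tau$ and its module $M=H$. Let $1\neq g\in\Gamma$. The elements $g$ and $t$ commute, so $gt$ is group-like of order $2q$. Let $\psi:\Gr(H_\tau)\to\Z[\zeta_{2q}]$ be the homomorphism given by the Brauer trace of $gt$.

By Lemma \ref{crossed}(2) we have $[M]z=fz$, and $\psi(z)=2\psi(M)$. Therefore $\psi(M)$ is $0$ or $f$. On the other hand, $H$ is free over $k\Gamma$, so
$$\psi(M)\equiv\Br(g|_H)=0\pmod 2.$$
Since $f$ is odd, $\psi(M)=0$.

Averaging over $\Gamma$, we find that the Brauer trace of $t$ on the space of $\Gamma$-invariants of $M$ is $f/q$. This trace is an integer, so $q$ divides $f$.
\end{proof}

\begin{lemma}\label{withgroup}
Let $(q,r)$ be $(2,4)$ or $(3,3)$, and let $\dim H=pq$. If $H$ has a group-like element $g$ of order $q$ and $S^{2r}=\id$, then $S^2=\id$.
\end{lemma}

\begin{proof}
Let $e_j$, $j\in\Z/q$, be the primitive idempotents of $k\langle g\rangle$, indexed so that $S(e_j)=e_{-j}$. Each space $He_j$ has dimension $p$ and is stable under $S^2$. Put
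$$\varphi_j=\Br(S^2|_{He_j})\in\Z[\zeta_r].$$
By \eqref{tracezero}, $\varphi_j\in\mathfrak p$ for every $j$.

By uniqueness of integrals, $\lambda\circ S^2=\kappa\lambda$ for an $r$-th root of unity $\kappa$, which we identify with its complex lift. The form $\lambda(xy)$ restricts to a perfect pairing between $He_j$ and $e_jH$. So the eigenvalues of $S^2$ on $e_jH$ are the numbers $\kappa/\theta$, where $\theta$ runs over its eigenvalues on $He_j$. The antipode maps $e_jH$ bijectively onto $He_{-j}$ and commutes with $S^2$. Hence
$$\varphi_{-j}=\kappa\,\overline{\varphi_j}.$$

Thus $\varphi_j$ lies in both $\mathfrak p$ and $\overline{\mathfrak p}$. The field $\Q(\zeta_r)$ is imaginary quadratic and $p$ is unramified in it, so $\varphi_j\in p\Z[\zeta_r]$. Moreover $\varphi_j\neq0$, because $\varphi_j\equiv p$ modulo $1-\zeta_r$, a prime above $q$. It follows that $|\varphi_j|\geq p$.

But $\varphi_j$ is a sum of $p$ roots of unity. So these roots are all equal, and $S^2$ is a scalar on $He_j$. The scalar is $1$, since $S^2(e_j)=e_j$.
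\end{proof}

\subsection{Hopf algebras without nontrivial group-like elements}

\begin{lemma}\label{nogroup}
Let $q\in\{2,3\}$, $p>q$, and $\dim H=pq$. Suppose that $G(H)$ and $G(H^*)$ are trivial and that neither $H$ nor $H^*$ is pointed. Then $S^2=\id$.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(2), $\tau=S^2$ satisfies $\tau^2=\id$.

\smallbreak
\emph{The case $q=2$.}
Let $H_\pm$ be the eigenspaces of $\tau$. By \eqref{tracezero}, $p$ divides $2p-2\dim H_-$. Since $1\in H_+$, the dimension of $H_-$ is $0$ or $p$.

By Theorem \ref{known}(3) we have $\lambda(xy)=\lambda(\tau(y)x)$, and in particular $\lambda\circ\tau=\lambda$. So $H_+$ and $H_-$ are orthogonal for the form $\lambda(xy)$, and this form is nondegenerate and skew-symmetric on $H_-$. Hence $\dim H_-$ is even, and $H_-=0$.

\smallbreak
\emph{The case $q=3$.}
Replacing $H$ by $H^*$ if necessary, we may assume that $H$ is not semisimple. Twisting by $\tau$ permutes the simple modules and preserves the terms of \eqref{dim}. The sum of these terms is odd, so there is a $\tau$-stable simple module $W$ with $\dim W\,\dim P(W)$ odd.

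By Lemma \ref{crossed}, $\beta(P(\widetilde W))$ is an odd multiple of $p$. In particular $\dim P(W)\geq p$. If $W$ were nontrivial, we would have $\dim W\geq3$, and \eqref{dim} would leave no room for the trivial module. Therefore $W=k$, and
\begin{equation}\label{unitcover}
\dim P(k)\geq p,\qquad\beta(P(\widetilde k))\neq0.
\end{equation}

Let $V$ be a nontrivial simple module; one exists because $H^*$ is not pointed. The number $\dim V\,\dim P(V)$ is composite, and it is at least $p$ by \eqref{lower}. So it exceeds $p$. By \eqref{dim}, $V$ is the only nontrivial simple module, and $\dim P(V)\leq p$.

In particular $V$ is $\tau$-stable. The indecomposable projective $H_\tau$-modules are $P(\widetilde k)$, $P(\widetilde V)$, and their tensor products with $s$. Since $P(k)$ occurs exactly once in $V^*\otimes P(V)$, there is an integer $m$ with
$$\beta(\widetilde V^*)\,\beta(P(\widetilde V))=\pm\beta(P(\widetilde k))+m\,\beta(P(\widetilde V)).$$
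By \eqref{unitcover}, this forces $\beta(P(\widetilde V))\neq0$. As this integer is divisible by $p$, we get $\dim P(V)=p$. Then \eqref{dim} gives $\dim V=2$ and $\dim P(k)=p$.

For both $P(\widetilde k)$ and $P(\widetilde V)$, the absolute value of $\beta$ now equals the dimension. So $t$ acts on each of them as a scalar. Hence $\tau(h)=tht$ and $h$ act in the same way on the faithful module $P(k)\oplus P(V)$, for every $h\in H$. Thus $\tau=\id$.
\end{proof}

\section{The classification}\label{classification}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{pointed}, it suffices to show that $H$ or $H^*$ is pointed. Suppose that neither is. By Lemma \ref{orderp}, the groups $G(H)$ and $G(H^*)$ have order $1$ or $q$. So $S^{4q}=\id$ by Theorem \ref{known}(2).
\smallbreak

We claim that $S^2=\id$. If both groups are trivial, this is Lemma \ref{nogroup}. Otherwise we may assume, by duality, that $|G(H)|=q$. For $q=2$ we have $S^8=\id$. For $q=3$ we have $S^{12}=\id$, and Proposition \ref{odd} improves this to $S^6=\id$. In both cases Lemma \ref{withgroup} proves the claim.
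\smallbreak

Dualizing again if necessary, we may assume by Theorem \ref{known}(4) that $H$ is not semisimple. Lemma \ref{crossed}(3), with $\tau=\id$ and $t$ acting trivially, shows that $p$ divides the dimension of every projective $H$-module. So \eqref{dim} becomes
\begin{equation}\label{small}
q=\sum_V n_V\dim V,\qquad n_V=\frac{\dim P(V)}{p}\in\Z_{>0}.
\end{equation}
Some simple module has dimension greater than one. Hence $q=3$, and the simple modules are $k$ and a module $V$ of dimension two.
\smallbreak

Since $S^2=\id$ and $2\neq0$ in $k$, the trace splits the coevaluation. Thus $V\otimes V^*\cong k\oplus X$ with $\dim X=3$. By \eqref{adj} and the isomorphism $V^{**}\cong V$, the spaces $\Hom_H(k,V\otimes V^*)$ and $\Hom_H(V\otimes V^*,k)$ are one-dimensional. Therefore $X$ has no trivial submodule and no trivial quotient.

A simple submodule of $X$ must then be isomorphic to $V$. The quotient by it has dimension one, so it is trivial. This contradiction completes the proof. \qed

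\subsection{The list}

\begin{corollary}\label{list}
Let $q\in\{2,3\}$ and let $k$ be algebraically closed of characteristic $p>q$. Up to isomorphism, the Hopf algebras of dimension $pq$ over $k$ are the following:
\begin{enumerate}
\item the group algebras of $\Z/p\times\Z/q$, $\mu_p\times\Z/q$ and $\alpha_p\times\Z/q$;
\item the group algebra of the noncommutative group scheme $\alpha_p\rtimes\Z/q$, and its dual;
\item if $q$ divides $p-1$, the group algebras of the noncommutative group schemes $\Z/p\rtimes\Z/q$ and $\mu_p\rtimes\Z/q$, and their duals.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, it is enough to list the finite group schemes of order $pq$. Such a group scheme is the semidirect product of its identity component and a constant group \cite[Section 6.8]{W}. The identity component has order $1$ or $p$.

In the first case we have a finite group of order $pq$. Its Sylow $p$-subgroup is normal because $p>q$. In the second case the identity component is $\mu_p$ or $\alpha_p$. So the group scheme is $N\rtimes\Z/q$, with $N$ one of $\Z/p$, $\mu_p$, $\alpha_p$.

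We have $\Aut(\Z/p)\cong\Aut(\mu_p)\cong\F_p^\times$ and $\Aut(\alpha_p)\cong k^\times$. The group $k^\times$ has exactly one subgroup of order $q$. The group $\F_p^\times$ has one if $q$ divides $p-1$, and none otherwise. This gives the group schemes in the statement. Finally, duality permutes the three Hopf algebras in (1).
\end{proof}

\begin{remark}
For $q\geq5$ the argument stops in several places. Lemma \ref{orderp} and Lemma \ref{nogroup} use that $q$ is small, and Lemma \ref{withgroup} uses that the cyclotomic field is quadratic. Also, equation \eqref{small} has solutions that we cannot exclude. The first of them, for $q=5$, consists of the trivial module and one simple module of dimension four.
\end{remark}

\end{document}
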